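\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.3in]{geometry}

\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Preference Identification without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subject answers a growing list of binary choice questions, and after each answer an experimenter fits a monotone preference to the record. Chambers, Echenique and Lambert (2018) give conditions under which the fitted preferences converge to the subject's own, in one theorem for weak rationalizations and one for strong rationalizations. This note gives short proofs of both from the definitions. The main observation is that the fitted preferences converge to the closure of the revealed preference relation. The subject's preference, repeated forever, is one sequence of fits, so it equals that closure. In the theorem on weak rationalizations, the local strictness hypothesis must be read as it is used in the original proof, where it covers intransitive relations. An example shows that the theorem is otherwise false, and a corrected statement for transitive preferences is proved.
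\end{abstract}
\maketitle

\section{Introduction}

Suppose that an experimenter has watched a subject choose from $k$ pairs of alternatives, and has picked a monotone preference $\succeq_k$ that explains what she saw. She would like $\succeq_k$ to approach the subject's preference $\succeq^*$ as $k$ grows, however she makes her pick. The main result of \citet{CEL18}, henceforth CEL, gives conditions for this to happen. It comes in two forms. CEL's Theorem~9 concerns weak rationalizations, under which an unchosen alternative may be as good as the chosen one. Their Theorem~11 concerns strong rationalizations, under which it must be worse. Both proofs extract a limit from the compact space of closed relations, and then show that this limit is $\succeq^*$.

No limit needs to be extracted, because the data supply one. Let $D$ be the set of pairs $(a,b)$ such that $a$ is chosen from $\{a,b\}$. Each pair in $D$ belongs to $\succeq_k$ for all large $k$. Conversely, suppose that $x_k\succeq_k y_k$ and $(x_k,y_k)\to(x,y)$. Among the alternatives used in the experiments, take $a$ slightly above the late terms $x_k$, and $b$ slightly below the late terms $y_k$. Then
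\[
a\succeq_k x_k\succeq_k y_k\succeq_k b ,
\]
and since $\succeq_k$ eventually fits the choice from $\{a,b\}$, the pair $(a,b)$ is in $D$. So $\succeq_k$ converges to the closure of $D$. The same is true of the constant sequence $\succeq^*,\succeq^*,\dots$, and therefore the limit is $\succeq^*$.

This note has three parts.

First, the argument above is made precise in Theorem~\ref{thm:general}. It yields CEL's Theorem~11 in full (Theorem~\ref{thm:strong}), with no need for the space to be locally compact or complete, or for the estimates to be continuous.

Second, CEL's Theorem~9 is proved in one paragraph, with a stronger conclusion (Theorem~\ref{thm:nine}). One point of interpretation matters here. The theorem assumes that all continuous, strictly monotone preferences are locally strict. CEL's proof applies this assumption to complete relations that need not be transitive, and it is adopted here in that sense. If it is imposed only on transitive relations, as the printed definition of a preference would have it, the theorem is false (Example~\ref{ex:boundary}).

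Third, the assumption in CEL's sense turns out to exclude consumption spaces with more than one good. Theorem~\ref{thm:general} covers weak rationalizations on these spaces as well (Theorem~\ref{thm:weak}). On $\RR^n_+$ it gives CEL's conclusions for exactly those experiments for which they hold.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the convergence theorems, and Section~\ref{sec:general} the general result behind them. Section~\ref{sec:discussion} compares the arguments with the earlier ones. The two main proofs are in Appendices~\ref{app:nine} and~\ref{app:general}; the remaining appendices check hypotheses and prove the negative result.

\subsection*{Literature Review}
The convergence of rationalizing preferences was studied by \citet{MC78} for demand data. The published version of CEL \citep{CEL21} drops transitivity from the definition of a preference, and takes a closed class of locally strict relations as a primitive. Its theorem on such abstract classes is a different statement, which is not reproved here. The result on strong rationalizations reappears as Theorem~5 of \citet{CEL23}, again with a proof by compactness. Local strictness is due to \citet{BS94}.

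The device of moving to a nearby observed pair by monotonicity is not new. It appears in CEL (Section~4.4 and Appendix~E). \citet[Proposition~1]{KMP21} use it to give a very short proof that each fixed strict comparison between interior bundles is eventually revealed. Theirs is the simplest related argument that I know, but, as they point out, it does not give identification over the whole space in the limit. The idea of recovering a continuous preference from choices between slightly perturbed alternatives is developed by \citet{Danan06}, who traces it to Savage; see also \citet{Gorno19} on identification from partially observed choices. What this note adds is to use the closure of the data as the limit of the finite-sample estimates, and to treat the true preference as one more sequence of estimates.

\section{Model}\label{sec:model}

\subsection{Definitions and notation}
The set of alternatives $X$ is a metric space. A \emph{preference} is a complete and transitive relation on $X$. A relation $\succeq$, with strict part $\succ$, is \emph{continuous} if it is closed in $X\times X$. It is \emph{locally strict} if ${\succeq}\subseteq\cl(\succ)$, where $\cl$ denotes closure.

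Given a partial order $\geq$, the relation $\succeq$ is \emph{weakly monotone} if $x\geq y$ implies $x\succeq y$. Given a strict partial order $>$, which need not be the strict part of $\geq$, it is \emph{strictly monotone} if $x>y$ implies $x\succ y$. On $\RR^n_+$ these orders are the vector order $\geq$ and the order $\gg$ (larger in every coordinate). The space $\Delta([0,1])$ of lotteries carries the weak* topology and first-order stochastic dominance. For finite $\Omega$, the space of acts $\Delta([0,1])^\Omega$ carries the product topology and order.

Let $(R_k)$ be a sequence of relations. The set $\Li R_k$ consists of the points of $X\times X$ each of whose neighborhoods meets $R_k$ for all large $k$. The set $\Ls R_k$ is defined in the same way, with ``infinitely many $k$'' in place of ``all large $k$.'' Both sets are closed, and $\Li R_k\subseteq\Ls R_k$. A point is in $\Ls R_k$ if and only if it is the limit of points $(x_j,y_j)\in R_{k_j}$ with $k_j\to\infty$. \emph{Closed convergence}, written $R_k\to R$, means that $\Li R_k=R=\Ls R_k$. In particular, the constant sequence $R,R,\dots$ converges to $\cl R$.

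\subsection{The model}
The subject faces unordered pairs $B_1,B_2,\dots$ of alternatives. Their union $B$ is dense in $X$, and any two distinct elements of $B$ form one of the pairs. The $k$th experiment is $\Sigma_k=\{B_1,\dots,B_k\}$. A \emph{choice sequence} $c$ selects a nonempty set $c(B_i)\subseteq B_i$ for each $i$.

Write $c_{\succeq}(B_i)$ for the set of $\succeq$-best elements of $B_i$. The relation $\succeq$ \emph{weakly rationalizes} $(\Sigma_k,c)$ if $c(B_i)\subseteq c_{\succeq}(B_i)$ for all $i\leq k$. It \emph{strongly rationalizes} $(\Sigma_k,c)$ if these inclusions are equalities. The notation $c\sqsubseteq c_{\succeq}$ means that the inclusion holds for every $i$.

\section{Results}\label{sec:results}

\subsection{Motivation}
An example explains the form of the hypotheses below.

\begin{example}\label{ex:boundary}
Let $X=\RR^2_+$, let $B$ be the set of points with strictly positive rational coordinates, and let $x_1+x_2$ represent $\succeq^*$. Let $\succeq_k$ be represented by
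\[
u_k(x)=\min\{x_1+x_2,\;M_kx_1\},
\]
where $M_k>0$ is so large that $u_k(x)=x_1+x_2$ on $B_1\cup\dots\cup B_k$. Then $\succeq_k$ is continuous, is weakly and strictly monotone, and strongly rationalizes $(\Sigma_k,c_{\succeq^*})$. But $(0,0)\succeq_k(0,1)$ for all $k$, while $(0,1)\succ^*(0,0)$. So $\succeq_k$ does not converge to $\succeq^*$.
\end{example}

In the example $\gg$ is open. Moreover, every strictly monotone \emph{transitive} preference is locally strict, since $x\succeq y$ implies $x+(\varepsilon,\varepsilon)\succ y$. Hence CEL's Theorem~9 fails if local strictness is required only of transitive relations.

The example also shows that denseness of $B$ is not enough for CEL's results on $\RR^n_+$ (their Theorems~2 and~3).\footnote{The same is true for lotteries. If every lottery in $B$ has an atom at $1$, then $\min\{\int t\,dp,\;M_k\int(t-\frac12)^+dp\}$ fits the first $k$ choices of an expected value maximizer when $M_k$ is large. Yet it assigns the same utility to the sure prizes $0$ and $\frac12$.} The missing condition is the following:
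\begin{equation}\tag{$*$}\label{eq:below}
\text{every nonzero $x\in\RR^n_+$ is a limit of points $b\in B$ with $b\leq x$.}
\end{equation}
It holds when $B=\mathbf{Q}^n_+$, and it cannot be weakened.

\begin{proposition}\label{prop:necessary}
Let $X=\RR^n_+$ and suppose that \eqref{eq:below} fails. Then there are continuous, weakly and strictly monotone preferences $\succeq^*$ and $\succeq_k$ such that each $\succeq_k$ strongly rationalizes $(\Sigma_k,c_{\succeq^*})$, but ${\succeq_k}\not\to{\succeq^*}$.
\end{proposition}

\subsection{Weak rationalizations}
The first theorem contains CEL's Theorem~9, with local strictness assumed as in their proof. It includes their extension to intransitive $\succeq^*$ and $\succeq_k$.

\begin{theorem}\label{thm:nine}
Suppose that $>$ is open in $X\times X$, and that every complete, continuous and strictly monotone relation is locally strict. If $\succeq^*$ and all the $\succeq_k$ are complete, continuous and strictly monotone, then ${\succeq_k}={\succeq^*}$ for every $k$. In particular, ${\succeq_k}\to{\succeq^*}$.
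\end{theorem}

The data do not appear in the statement, because the hypotheses leave room for only one relation. They hold on the real line, for instance, but not on $\RR^n_+$ with $n\geq2$. The next theorem applies where there is something to learn.

\begin{theorem}\label{thm:weak}
Let $\succeq^*$ and all the $\succeq_k$ be continuous and strictly monotone preferences. Let $c\sqsubseteq c_{\succeq^*}$, and let $\succeq_k$ weakly rationalize $(\Sigma_k,c)$. Then ${\succeq_k}\to{\succeq^*}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $>$ is open, and every neighborhood of every $x\in X$ contains points $z,z'$ with $z>x>z'$;
\item[(b)] $X=\RR^n_+$ and \eqref{eq:below} holds.
\end{enumerate}
\end{theorem}

Case (a) covers $\RR^n$ and $\RR^n_{++}$, ordered by $\gg$, with any dense $B$.

\subsection{Strong rationalizations}
Two definitions from CEL are needed. The \emph{countable order property} holds if every neighborhood of every $x\in X$ contains points $a,b\in B$ with $a\geq x\geq b$. The \emph{squeezing property} holds if, whenever $x_j\to x$, there are an increasing sequence $x_j'\to x$ and a decreasing sequence $x_j''\to x$ with $x_j''\geq x_j\geq x_j'$.

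\begin{theorem}\label{thm:strong}
Let $\succeq^*$ and all the $\succeq_k$ be weakly monotone preferences, with $\succeq^*$ continuous. Let $\succeq_k$ strongly rationalize $(\Sigma_k,c_{\succeq^*})$. Then ${\succeq_k}\to{\succeq^*}$ in each of the following cases:
\begin{enumerate}
\item[(a)] the countable order and squeezing properties hold;
\item[(b)] $X=\RR^n_+$ and \eqref{eq:below} holds;
\item[(c)] $X=\Delta([0,1])^\Omega$ and the countable order property holds.
\end{enumerate}
\end{theorem}

Case (a) is CEL's Theorem~11.\footnote{Continuity of $\succeq^*$ is omitted from CEL's statement but used in their proof. It is necessary, since limits are closed sets. Without it, the proof given here shows that ${\succeq_k}\to\cl(\succeq^*)$.} In case (c) one may take for $B$ the \emph{rational acts}, those whose lotteries have finitely many prizes, with all prizes and probabilities rational.

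\section{A General Result}\label{sec:general}

Say that $B$ \emph{brackets} $X$ if, for every convergent sequence $x_j\to x$ and every open $U\ni x$, there are $a,b\in B\cap U$ such that
\[
a\geq x_j\geq b\qquad\text{for all large }j.
\]
Call $a$ an \emph{upper bracket} and $b$ a \emph{lower bracket}. Say that $B$ \emph{strictly brackets} $X$ if the same holds with $a>x_j$ in place of $a\geq x_j$.

The \emph{revealed preference relation} of a choice sequence $c$ is
\[
D=\{(a,b)\in B\times B:\ a=b\ \text{ or }\ a\in c(\{a,b\})\}.
\]

\begin{theorem}\label{thm:general}
Let $c$ be any choice sequence, and let the $\succeq_k$ be weakly monotone preferences. Suppose that one of the following holds:
\begin{enumerate}
\item[(S)] $B$ brackets $X$, and each $\succeq_k$ strongly rationalizes $(\Sigma_k,c)$;
\item[(W)] $B$ strictly brackets $X$, and each $\succeq_k$ is strictly monotone and weakly rationalizes $(\Sigma_k,c)$.
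\end{enumerate}
Then ${\succeq_k}\to\cl D$. Consequently, if $\succeq^*$ is continuous and the constant sequence $\succeq^*,\succeq^*,\dots$ also satisfies these hypotheses, then ${\succeq_k}\to{\succeq^*}$.
\end{theorem}

Theorems~\ref{thm:weak} and~\ref{thm:strong} follow by exhibiting the brackets.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the earlier proofs}
CEL's proof for weak rationalizations uses the compactness of the space of closed relations, two lemmas showing that certain sets of relations are closed, an identification lemma, and an intersection of nested compact sets. Their proof for strong rationalizations uses compactness to obtain a limit, and completeness of that limit. It then gives one argument for the strict comparisons of $\succeq^*$ and another for the weak ones.

The proofs here use no property of the space of relations and no identification lemma. In Theorem~\ref{thm:general}, a single chain of three comparisons serves both notions of rationalization, and it serves the true preference as well as the estimates.

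\subsection{On the existence of $\succeq^*$}
The first conclusion of Theorem~\ref{thm:general} does not presume that a preference generates the data. Any two sequences of estimates that satisfy its hypotheses have the same limit, and the theorem says what that limit is.

\subsection{On transitivity}
Transitivity is used once, to join the ends of the chain. It cannot be dropped from Theorem~\ref{thm:weak}. On $\RR^2_+$, let $x\mathrel{R}y$ mean that $y\gg x$ fails. Then $R$ is complete, continuous and strictly monotone. It contains every strictly monotone preference, so it weakly rationalizes the choices of any such subject. An experimenter who reports $R$ at every stage learns nothing.

\appendix

\section{Proof of Theorem~\ref{thm:nine}}\label{app:nine}

Let $x\mathrel{R}y$ mean that $y>x$ fails. Since $>$ is open, $R$ is closed. Since $>$ is asymmetric, $R$ is complete and its strict part is $>$; in particular, $R$ is strictly monotone. By hypothesis, then, $R$ is locally strict: $R\subseteq\cl(>)$. Now let $\succeq$ be any continuous and strictly monotone relation. It is closed and contains $>$, and $x\succeq y$ rules out $y>x$. Hence
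\[
R\subseteq\cl(>)\subseteq{\succeq}\subseteq R .
\]
So $\succeq^*$ and every $\succeq_k$ equal the closed relation $R$. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

If $(a,b)\in D$, then $a\succeq_k b$ as soon as $\{a,b\}\in\Sigma_k$, and for all $k$ if $a=b$. Since $\Li{\succeq_k}$ is closed, $\cl D\subseteq\Li{\succeq_k}$.

It remains to show that $\Ls{\succeq_k}\subseteq\cl D$. Let $x_j\succeq_{k_j}y_j$, with $k_j\to\infty$ and $(x_j,y_j)\to(x,y)$, and let $U\ni x$ and $V\ni y$ be open. Take an upper bracket $a\in B\cap U$ for $(x_j)$ and a lower bracket $b\in B\cap V$ for $(y_j)$. It suffices to show that $(a,b)\in D$, so assume that $a\neq b$. Fix $j$ so large that both brackets apply and $\{a,b\}\in\Sigma_{k_j}$. By monotonicity,
\[
a\succeq_{k_j}x_j\succeq_{k_j}y_j\succeq_{k_j}b .
\]
Under (S), $a$ is a best element of $\{a,b\}$, so it is chosen. Under (W), the first comparison is strict. Then $a\succ_{k_j}b$, so $b$ is not chosen, and $a$ must be. In both cases $(a,b)\in D$. Thus ${\succeq_k}\to\cl D$.

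Applied to the constant sequence $\succeq^*,\succeq^*,\dots$, this conclusion gives $\cl D=\cl(\succeq^*)={\succeq^*}$. \qed

\section{Proof of Theorems~\ref{thm:weak} and~\ref{thm:strong}}\label{app:brackets}

Use case (W) of Theorem~\ref{thm:general} for Theorem~\ref{thm:weak}, and case (S) with $c=c_{\succeq^*}$ for Theorem~\ref{thm:strong}. In both, $\succeq^*$ rationalizes every $(\Sigma_k,c)$ in the required sense. To find the brackets, let $x_j\to x$ and let $U\ni x$ be open.

\subsection*{General spaces}
\emph{Theorem~\ref{thm:weak}(a).} Take $\geq$ to mean ``$>$ or $=$,'' so that strictly monotone preferences are weakly monotone. The sets $\{z\in U:z>x\}$ and $\{z\in U:x>z\}$ are open and nonempty, so they contain points $a$ and $b$ of $B$, respectively. Since $>$ is open, $a>x_j>b$ for large $j$. \qed

\smallskip
\emph{Theorem~\ref{thm:strong}(a).} Take squeezing sequences, and $N$ with $x_N',x_N''\in U$. The countable order property gives $a,b\in B\cap U$ with $a\geq x_N''$ and $x_N'\geq b$. Then $a\geq x_j''\geq x_j\geq x_j'\geq b$ for all $j\geq N$. \qed

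\subsection*{Consumption bundles}
\emph{Theorems~\ref{thm:weak}(b) and~\ref{thm:strong}(b).} A continuous and strictly monotone preference is weakly monotone, because $z\geq z'$ implies $z+(\varepsilon,\dots,\varepsilon)\succ z'$ for all $\varepsilon>0$.

By denseness there is $a\in B\cap U$ with $a\gg x$, and then $a\gg x_j$ for large $j$. If $x\neq0$, choose $\lambda\in(0,1)$ with $\lambda x\in U$. By \eqref{eq:below} there is $b\in B\cap U$ with $b\leq\lambda x$, and then $x_j\geq\lambda x\geq b$ for large $j$.

Only a lower bracket at $0$ may be missing. Appendix~\ref{app:general} would use it only to show that a pair $(x,0)$ is in $\cl D$, and this holds anyway. Every neighborhood of $(x,0)$ contains a pair $(a,b)\in B\times B$ with $a\gg b$. Then $a\succeq_k b$ for all $k$, strictly under (W), so $(a,b)\in D$. \qed

\subsection*{Acts}
\emph{Theorem~\ref{thm:strong}(c).} It suffices to find brackets in $U$ that are rational acts, since the countable order property then replaces them by brackets in $B\cap U$. For constant sequences, the construction also shows that the rational acts have the countable order property. The topology and order are products, so one may assume that there is a single state. The reflection $t\mapsto1-t$ of prizes reverses the order, so it is enough to find a lower bracket.

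Let $F_j$ and $F$ be the distribution functions of $x_j$ and $x$. The weak* topology is induced by the L\'evy metric,
\[
d(F,G)=\inf\{\varepsilon>0:\ F(t-\varepsilon)-\varepsilon\leq G(t)\leq F(t+\varepsilon)+\varepsilon\ \text{ for all }t\in\RR\}.
\]
For an integer $m\geq1$, set $G(t)=0$ for $t<0$, and for $i=0,1,\dots$ set
\[
G(t)=\min\Bigl\{1,\ \frac{\lceil mF((i+2)/m)\rceil+1}{m}\Bigr\}
\qquad\text{when }\ \frac im\leq t<\frac{i+1}m .
\]
Then $G$ is the distribution function of a rational lottery on $[0,1]$, and for $t\geq0$,
\[
\min\{1,\,F(t+\tfrac1m)+\tfrac1m\}\leq G(t)\leq F(t+\tfrac2m)+\tfrac2m .
\]
Hence $d(F,G)\leq2/m$, and this lottery is in $U$ if $m$ is large. Once $d(F,F_j)<1/m$, the left inequality gives $F_j\leq G$, which says that $x_j$ dominates it. \qed

\section{Proof of Proposition~\ref{prop:necessary}}

Let $u(z)=\sum_iz_i$ represent $\succeq^*$, and let \eqref{eq:below} fail at $x\neq0$. For $b\leq x$, the difference $u(x)-u(b)$ is the $\ell^1$ distance from $b$ to $x$. So there is $t\in(0,u(x))$ such that $u(b)\leq t$ for all $b\in B$ with $b\leq x$. Let $\succeq_k$ be represented by
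\[
u_k(z)=\min\Bigl\{u(z),\ \frac{u(z)+t}{2}+M_k\sum_i(z_i-x_i)^+\Bigr\},
\]
with $M_k>0$. This preference is continuous, and weakly and strictly monotone. If $b\in B$ and $b\leq x$, then $u_k(b)=u(b)$. At every other $b\in B$ the sum is positive. So $M_k$ can be chosen to make $u_k=u$ on $B_1\cup\dots\cup B_k$, and then $\succeq_k$ strongly rationalizes $(\Sigma_k,c_{\succeq^*})$.

By denseness there is $y\in B$ with $(u(x)+t)/2<u(y)<u(x)$. For all large $k$,
\[
u_k(y)=u(y)>\frac{u(x)+t}{2}=u_k(x).
\]
Thus $(y,x)\in\Li{\succeq_k}$, although $x\succ^*y$. \qed

\end{document}
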